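\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gl}{\mathrm{gl}}
\newcommand{\vr}{\mathrm{vr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\par\medskip}
\newcommand{\bremark}{\noindent{\bf Remark: }}
\newcommand{\eremark}{\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Estimates for Volume Ratios of\\ Unconditional Direct Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the volume ratio relative to $\ell_p$ of an unconditional direct
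sum with the geometric mean of the volume ratios of its summands. For every
$1<p\le\infty$, every 1-unconditional basis and every choice of dimensions we
determine the smallest and the largest value of their quotient up to universal
constants. We also find the optimal order of the volume ratio estimate for
quotients of spaces with $\GL(r,p)$.
\end{abstract}

\section*{Introduction}

The subject of this paper is the volume ratio $\vr(X,\ell_p)$ of a direct sum
$X=(\sum_{k=1}^mX_k)_E$ of finite dimensional spaces, where $E$ has a
1-unconditional basis. Write
\[
n_k=\dim X_k,\qquad n=\sum_{k=1}^m n_k,\qquad
\Pi=\prod_{k=1}^m\vr(X_k,\ell_p)^{n_k/n}.
\]
Gordon, Junge and Nielsen \cite[Theorem 2.6]{GJN} proved that
$\vr(X,\ell_\infty)\approx\Pi$ and that
\begin{equation}\label{eq-old}
\frac{c}{p'}\,\Pi\le\vr(X,\ell_p)\le C\sqrt{r'}\,K^r(E)K_p(E)\,\Pi,
\qquad 1<r\le p<\infty,
\end{equation}
where $K^r$ and $K_p$ are the constants of $r$-convexity and $p$-concavity.
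Ratios of this kind are also studied in \cite{GMP}, \cite{GJ}, \cite{GJ2} and
\cite{GGMP}, but we know of no improvement of (\ref{eq-old}). Here we find, up
to universal constants, the best lower and upper bounds for
$\vr(X,\ell_p)/\Pi$ for each given $p$, $E$ and $n_1,\dots,n_m$.

The extremal summands can be written down explicitly and do not depend on $E$.
Given $1<p\le\infty$ and a dimension $l$, put $d=\min(l,\lfloor p'\rfloor)$
and let
\[
R_p^l=\ell_\infty^{d}\oplus_1\dots\oplus_1\ell_\infty^{d}\oplus_1
\ell_\infty^{d_0},\qquad d\le d_0<2d,
\]
where there are $\lfloor l/d\rfloor$ terms and the total dimension is $l$.

The paper is organized as follows.

Section \ref{sec-1} deals with a single space. We first show that if $Y$ is a
finite dimensional quotient of a space $Z$ with $\GL(r,p)$,
$1<r\le p\le\infty$, then
\[
\vr(Y,\ell_p)\,\vr(Y^*,S_{r'})\le C\sqrt{r'/p'}\ \GL_{r,p}(Z),
\]
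and that the order $\sqrt{r'/p'}$ is optimal for all $r$ and $p$. The bound in
\cite[Theorem 2.5]{GJN} is $C\sqrt{r'}\,\gl_{r,p}(Z)$. For Banach lattices,
where both constants are at most $K^r(Z)K_p(Z)$, we thus gain the factor
$\sqrt{p'}$. We do not know whether the smaller constant $\gl_{r,p}(Z)$
suffices in our estimate. We then prove the two tools needed for direct sums.
One is a change of density, in the tradition of Lewis \cite{Le}, which controls
all moments simultaneously. The other is a domination theorem of Pietsch type,
based on Lata\l a's moment inequality \cite{La}, which passes to sums of
independent vectors without loss. It replaces the description of
$\vr(X,\ell_p)$ by operators into Hilbert space from \cite{GJ}, which is used
in \cite{GJN} and is accurate only up to $\sqrt{p'}$.

Section \ref{sec-2} contains the main result, Theorem \ref{thm-main}: for all
$1<p\le\infty$ and all $E$,
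\begin{equation}\label{eq-new}
c\,\vr\Big(\big(\sum_{k=1}^m\ell_1^{n_k}\big)_E,\ell_p\Big)
\le\frac{\vr(X,\ell_p)}{\Pi}\le
C\,\vr\Big(\big(\sum_{k=1}^mR_p^{n_k}\big)_E,\ell_p\Big).
\end{equation}
Since $\vr(\ell_1^l,\ell_p)\approx\vr(R_p^l,\ell_p)\approx1$, both bounds are
attained. In place of (\ref{eq-old}) we get
\[
c\,\Pi\le\vr(X,\ell_p)\le C\,K_p(E)\,\Pi,\qquad 1<p\le\infty,
\]
so none of the factors $p'$, $\sqrt{r'}$ and $K^r(E)$ is needed. For $p\ge2$
the two sides of (\ref{eq-new}) are equivalent, and for summands of equal
dimension this gives the product formula
$\vr(X,\ell_p)\approx\vr(E,\ell_p)\,\Pi$. For $p<2$ the same formula holds up
to a factor of order $\sqrt{p'}$, and this factor is necessary even when $E$
is a Hilbert space.

\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Notation and Preliminaries}
\label{sec-0}

All spaces are real. For Banach lattices, operator ideals and volume estimates
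we refer to \cite{LT}, \cite{TJ} and \cite{P}. The letters $c$ and $C$ denote
positive universal constants which may change from line to line, $a\approx b$
means $ca\le b\le Ca$, and $p'$ is the exponent conjugate to $p$. We write
$|B|$ for the volume of a set, $|x|$ for a Euclidean norm and $\|f\|_q$ for the
$L_q$-norm of a random variable. The letter $\e$, with or without indices,
stands for independent random signs.

The norm of $(\sum X_k)_E$ is $\|\sum\|x_k\|e_k\|_E$, where $(e_k)$ is the
normalized 1-unconditional basis of $E$; the dual space is
$(\sum X_k^*)_{E^*}$. If $\dim X=n$ then
\[
\vr(X,\ell_p)=\inf\Big\{\Big(\frac{|B_X|}{|T(B_{\ell_p})|}\Big)^{1/n}\ \Big|\
\|T:\ell_p\to X\|\le1\Big\},
\]
and $\vr(X,S_p)$ is the corresponding infimum over contractions defined on
$n$-dimensional subspaces of $\ell_p$. Following \cite{GJN}, $\GL_{r,p}(Z)$ is
the least $\Gamma$ such that $i_p(T)\le\Gamma\pi_r(T^*)$ for all finite rank
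operators $T$ into $Z$, and $Z$ has $\GL(r,p)$ if it is finite. Here $i_p$ and
$\pi_r$ are the $p$-integral and $r$-summing norms. Using only operators defined
on $\ell_2$ gives $\gl_{r,p}(Z)$. For a Banach lattice,
$\GL_{r,p}(Z)\le K^r(Z)K_p(Z)$ by \cite[Theorem 1.3(vii)]{GJN}.

Let $F$ be an $n$-dimensional Banach space and $1\le q<\infty$. By an
{\em $L_q$-seminorm} on $F$ we mean a function $N(y)=\|Ty\|$, where $T$ maps $F$
linearly into an $L_q$-space. Equivalently,
\begin{equation}\label{eq-mu}
N(y)^q=\int|\ip xy|^q\,d\mu(x)
\end{equation}
for a finite measure $\mu$ with compact support in $F^*$. An $L_q$-norm can be
approximated within any factor greater than 1 by one for which $\mu$ has finite
support, and every Euclidean norm is an $L_q$-norm. Let $\cN_q(F)$ be the set of
$L_q$-seminorms $N\le\|\cdot\|_F$. Their $q$-th powers form a convex set, and
since $\mu$ can be placed on a sphere, $\cN_q(F)$ is compact for uniform
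convergence on $B_F$. We put $B_N=\{N\le1\}$ and
\[
w_q(F)=\min\big\{(|B_N|/|B_F|)^{1/n}\mid N\in\cN_q(F)\big\}\ge1 .
\]
The polar of $T(B_{\ell_p})$ is $B_N$ with $N(y)=\|T^*y\|$. Since
$(|K||K^\circ|)^{1/n}\approx1/n$ for all symmetric convex bodies $K$, by the
inequalities of Santal\'o and Bourgain--Milman \cite{BM}, it follows that
\begin{equation}\label{eq-polar}
\vr(X,\ell_p)\approx w_{p'}(X^*),\qquad 1<p\le\infty .
\end{equation}

If a random vector $V$ in $F$ has density at most $1/v$ and $N$ is a norm with
$\bE N(V)\le a$, then $V\in2aB_N$ with probability at least $\frac12$, and hence
\begin{equation}\label{eq-markov}
v^{1/n}\le4a\,|B_N|^{1/n}.
\end{equation}

We shall use the following known inequalities.

\begin{itemize}
\item[(A)] (Khintchine; see \cite{Sz}, \cite{Bo}.) A Rademacher sum
$f=\sum a_i\e_i$ satisfies $\|f\|_2\le\sqrt2\,\|f\|_1$ and
$\|f\|_q\le\sqrt{(q-1)/(s-1)}\,\|f\|_s$ for $1<s\le q<\infty$.
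\item[(B)] (Borell; see \cite[Theorem 2.4.6]{BGVV}.) There is a universal
$C_0\ge1$ such that if $U$ is uniformly distributed on a convex body then
$\|\ip xU\|_q\le C_0\frac qs\|\ip xU\|_s$ for $1\le s\le q<\infty$.
\item[(C)] (Entropy power inequality; see \cite{CT}.) If $U_1,\dots,U_j$ are
independent and uniformly distributed on a convex body $K\subseteq\bR^n$, then
the differential entropy of their sum is at least $\log(j^{n/2}|K|)$.
\item[(D)] (Hanner's inequality \cite{H}, with one function constant.) If
$q\ge2$, $f$ is symmetric and $a\in\bR$, then
$\bE|a+f|^q\le\bE\big|a+\e\|f\|_q\big|^q$.
\item[(E)] (Lata\l a \cite[Theorem 2]{La}.) If $q\ge2$, the $f_i$ are
independent and symmetric, and
$\tau=\inf\{t>0\mid\sum\log\bE|1+f_i/t|^q\le q\}$, then
$\frac{e-1}{2e^2}\,\tau\le\|\sum f_i\|_q\le e\tau$.
\end{itemize}

\section{Extremal $L_q$-Norms and the GL Property}
\label{sec-1}

In this section $F$ is an $n$-dimensional Banach space. Our starting point is
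the first order condition for minimal volume.

\begin{lemma}\label{lem-ext}
Let $1\le q<\infty$ and let $\cN$ be a set of seminorms on $F$ whose $q$-th
powers form a convex set. Suppose that the norm $N_0\in\cN$ minimizes $|B_N|$
over $\cN$, and let $U$ be uniformly distributed on $B_{N_0}$. Then
$\bE N(U)^q\le1$ for all $N\in\cN$.

In particular, if $\cN=\cN_q(F)$ then the operator $x\mapsto\ip xU$ from $F^*$
to $L_q$ has $q$-summing norm at most 1.
\end{lemma}

\bproof
Put $N_t^q=(1-t)N_0^q+tN^q$. The right derivative at 0 of
$|B_{N_t}|=\frac1n\int_{S^{n-1}}N_t^{-n}$ is non-negative and equals
\[
-\frac1q\int_{S^{n-1}}(N^q-N_0^q)N_0^{-n-q}
=-\frac{n+q}q\int_{B_{N_0}}(N^q-N_0^q).
\]
Thus $\bE N(U)^q\le\bE N_0(U)^q\le1$. For the last statement take
$N(y)^q=\sum|\ip{x_i}y|^q$, where $(x_i)$ has weak $\ell_q$-norm at most 1.
\eproof

The next lemma compares two exponents. Borell's inequality alone would give the
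factor $q/s$; the square root comes from adding independent copies. Related
comparisons for the volumes of centroid bodies can be found in \cite{KM}.

\begin{lemma}\label{lem-epi}
Let $1\le s\le q<\infty$, let $U$ be uniformly distributed on a symmetric convex
body $K\subseteq F$, and let $N$ be a norm given by (\ref{eq-mu}). If
$\int\|\ip xU\|_s^q\,d\mu(x)\le1$, then
\[
|K|^{1/n}\le C\,\lceil\min(q,n)/s\rceil^{1/2}\,|B_N|^{1/n}.
\]
\end{lemma}

\bproof
Put $j=\lceil\min(q,n)/s\rceil$ and let $S$ be the sum of $j$ independent copies
of $U$. Let $f=\ip xU$ with $\|f\|_s=1$ and put $\lambda=s/(2eC_0)$. We have
$\|f\|_l\le1$ for $l\le s$, while (B) gives $\lambda^l\bE|f|^l/l!\le2^{-l}$ for
integers $l>s$. Hence $\bE e^{\lambda|f|}\le e^\lambda+1\le e^s$, and by
independence $\bE e^{\lambda|\ip xS|}\le e^{js}$. The inequality
$u^{js}\le(js/e)^{js}e^u$, $u\ge0$, now gives $\|\ip xS\|_{js}\le js/\lambda$.
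By homogeneity,
\begin{equation}\label{eq-S}
\|\ip xS\|_{\min(q,n)}\le2eC_0\,j\,\|\ip xU\|_s\quad\mbox{for all }x\in F^*.
\end{equation}

Put $a=\bE N(S)$. We claim that $a\le Cj$. If $q\le n$ this follows from
(\ref{eq-S}) and Fubini's theorem. If $q>n$, let $R$ be the supremum of
$|\ip xS|$ over the unit ball of the norm $x\mapsto\|\ip xS\|_n$. It is at most
twice the maximum over a $\frac12$-net, which can be chosen with at most $5^n$
points, so $\bE R\le\|R\|_n\le10$. Since
$N(S)\le R\,(\int\|\ip xS\|_n^q\,d\mu(x))^{1/q}$, the claim again follows from
(\ref{eq-S}).

By Jensen's inequality the entropy of $S$ is at most
\[
\frac na\,\bE N(S)+\log\int_Fe^{-nN(y)/a}dy
=\log\big(e^nn!\,(a/n)^n|B_N|\big)\le\log\big((ea)^n|B_N|\big).
\]
Together with (C) this yields $\sqrt j\,|K|^{1/n}\le Cj\,|B_N|^{1/n}$.
\eproof

These two lemmas already give the estimate for quotients.

\begin{theorem}\label{thm-gl}
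Let $1<r\le p\le\infty$ and let $Y$ be a finite dimensional quotient of a Banach
space $Z$ with $\GL(r,p)$. Then
\[
\vr(Y,\ell_p)\,\vr(Y^*,S_{r'})\le C\sqrt{r'/p'}\ \GL_{r,p}(Z).
\]
If $Z$ is a Banach lattice, the right hand side is at most
$C\sqrt{r'/p'}\,K^r(Z)K_p(Z)$.
\end{theorem}

\bproof
Put $F=Y^*$, $s=p'$, $q=r'$, $\Gamma=\GL_{r,p}(Z)$ and let $Q:Z\to Y$ be the
quotient map. Let $N_0$ attain $w_s(F)$, let $U$ be uniformly distributed on
$B_{N_0}$, and let $H$ be $Y$ with the norm $\|\ip xU\|_s$. By Lemma
\ref{lem-ext} the identity $J:Y\to H$ has $\pi_s(J)\le1$.

Take a finite sequence $(h_i)\subseteq H^*$ of weak $\ell_q$-norm at most 1 and
$(z_i)\subseteq Z$ such that $(\|z_i\|)$ has $\ell_r$-norm at most 1. The
operator $A=\sum h_i\otimes z_i:H\to Z$ satisfies $\pi_r(A^*)\le1$, so trace
duality gives
\[
\sum\ip{Qz_i}{J^*h_i}=\mathrm{tr}(JQA)\le\pi_s(JQ)\,i_p(A)\le\Gamma .
\]
Taking the supremum over $(z_i)$ and $(h_i)$ we get $\pi_q(J^*)\le\Gamma$. By
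Pietsch's theorem there is a probability measure $\mu$ on $B_H$ such that
$\|y\|_F\le\Gamma N(y)$, with $N$ as in (\ref{eq-mu}). Therefore
$\vr(F,S_q)\le\Gamma(|B_F|/|B_N|)^{1/n}$, and Lemma \ref{lem-epi} gives
\[
w_s(F)\,\vr(F,S_q)\le\Gamma\,(|B_{N_0}|/|B_N|)^{1/n}\le C\sqrt{q/s}\ \Gamma .
\]
It remains to use (\ref{eq-polar}).
\eproof

\bremark
The order $\sqrt{r'/p'}$ is optimal, already for $Z=\ell_r$. To see this we use
the subspaces of $\ell_\infty^{2n}$ considered in \cite{FJ} and \cite{Ba}. Let
$s=p'$, $q=r'$ and $n=\lfloor q\rfloor$. By Kashin's theorem (see \cite{P})
there is an $n$-dimensional $Y\subseteq\ell_\infty^{2n}$ on which
$|x|\le Cn^{-1/2}\sum|x_i|$, and hence
$|x|\le C\sqrt n\,(\frac1{2n}\sum|x_i|^s)^{1/s}$. If a norm $N\in\cN_s(Y^*)$ is
given by $\mu$, then $\int|x_i|^sd\mu\le1$ for each $i$. A standard Gaussian
vector $\gamma$ therefore satisfies
\[
\bE N(\gamma)\le\sqrt s\,\Big(\int|x|^sd\mu\Big)^{1/s}\le C\sqrt{sn},
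\]
so $|B_N|^{1/n}\ge c/\sqrt{sn}$ by (\ref{eq-markov}). On the other hand
$B_{Y^*}$ is the absolutely convex hull of $2n$ vectors of length at most 1, so
$|B_{Y^*}|\le\binom{2n}n2^n/n!\le(C/n)^n$. Thus
$\vr(Y,\ell_p)\ge c\sqrt{q/s}$. Finally, a $\frac12$-net of $B_Y$ embeds $Y^*$
into $\ell_q$ with distortion at most $2\cdot5^{n/q}\le10$, so $Y$ is
10-isomorphic to a quotient of $\ell_r$.
\eremark

We turn to the change of density. The union over all moments at the end of the
proof is similar to an argument used for centroid bodies in \cite{LM}.

\begin{theorem}\label{thm-dens}
Let $1\le q<\infty$ and $d=\min(n,\lfloor q\rfloor)$. There are a bounded
symmetric random vector $\xi$ in $F^*$ and a function $\rho$ on $F$, which is a
minimum of finitely many norms, such that
\begin{itemize}
\item[(i)] $\|\ip\xi y\|_q\le\|y\|$ for all $y\in F$;
\item[(ii)] $\|\ip\xi y\|_s\ge\sqrt{\min(s,d)/d}\ \rho(y)$ for all $y\in F$ and
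all integers $s\ge1$;
\item[(iii)] $|\{\rho\le1\}|^{1/n}\le C\,w_q(F)\,|B_F|^{1/n}$.
\end{itemize}
\end{theorem}

\bproof
Choose $N\in\cN_q(F)$ given by a finite sum $N(y)^q=\sum|\ip{x_i}y|^q$, with
$|B_N|^{1/n}\le2w_q(F)|B_F|^{1/n}$. Fix an integer $s$, $1\le s\le d$. Given
$\lambda_i\ge0$ with $\sum\lambda_i\le1$, let $\xi_s$ take the value
$\lambda_i^{-1/q}x_i$ with probability $\lambda_i$ whenever $\lambda_i>0$, and
the value 0 otherwise. Then $\|\ip{\xi_s}y\|_q\le N(y)$. We claim that
$(\lambda_i)$ can be chosen so that $N_s(y)=\|\ip{\xi_s}y\|_s$ is a norm with
\begin{equation}\label{eq-Ns}
|B_{N_s}|^{1/n}\le C\sqrt{d/s}\ |B_N|^{1/n}.
\end{equation}

If $s=q$, any strictly positive $\lambda_i$ will do. If $s<q$, then
$N_s(y)^s=\sum b_i|\ip{x_i}y|^s$, where $(b_i)=(\lambda_i^{1-s/q})$ ranges over
the positive part of the unit ball of $\ell_{(q/s)'}$. This set is convex and
compact. Choose $(\lambda_i)$ to minimize $|B_{N_s}|$ and let $U$ be uniformly
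distributed on $B_{N_s}$. Lemma \ref{lem-ext}, with exponent $s$, gives
$\sum b_i\|\ip{x_i}U\|_s^s\le1$ for every admissible $(b_i)$, that is,
$\sum\|\ip{x_i}U\|_s^q\le1$. Since $\lceil\min(q,n)/s\rceil\le3d/s$, Lemma
\ref{lem-epi} proves (\ref{eq-Ns}).

Now let $\xi$ equal $\e\xi_s$ with probability $2^{-s}$, $1\le s\le d$, and 0
otherwise, all choices being independent. Put
$\rho=\frac12\min_{s\le d}\sqrt{d/s}\,N_s$. Then (i) is clear. For $s\le d$ we
have $\|\ip\xi y\|_s\ge\frac12N_s(y)$, which gives (ii), and the case $s>d$
follows from the case $s=d$. Finally, $\{\rho\le1\}$ is the union of the
$d\le2^n$ sets $2\sqrt{s/d}\,B_{N_s}$, so (iii) follows from (\ref{eq-Ns}).
\eproof

For the domination theorem we need to embed certain Orlicz norms into $L_q$. The
use of independent variables for such embeddings goes back to \cite{BD} and
\cite{JMST}; inequality (E) makes the distortion independent of $q$. For
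$q\ge2$ put
\[
\varphi(t)=\tfrac12\big(|1+t|^q+|1-t|^q\big)-1 .
\]
This function is even, convex and non-negative, and it vanishes only at 0.

\begin{lemma}\label{lem-orlicz}
Let $2\le q<\infty$, let $\Phi(y)=\sum c_i\varphi(\ip{x_i}y)$ be a finite sum
with $c_i\ge0$ and $x_i\in F^*$, and put
$\|y\|_\Phi=\inf\{t>0\mid\Phi(y/t)\le q\}$. There is an $L_q$-seminorm $N$ with
$\frac1{50}\|y\|_\Phi\le N(y)\le\|y\|_\Phi$ for all $y\in F$.
\end{lemma}

\bproof
Fix an integer $l\ge\max(q,\max c_i)$. Let $\eta_{ij}$, $1\le j\le l$, be
independent symmetric variables with values in $\{-1,0,1\}$ and
$\bE|\eta_{ij}|=c_i/l$. For the variables $\eta_{ij}\ip{x_i}y$ the number $\tau$
in (E) is $\inf\{t>0\mid\Psi(y/t)\le q\}$, where
\[
\Psi(y)=\sum_il\log\Big(1+\frac{c_i}l\varphi(\ip{x_i}y)\Big)\le\Phi(y).
\]
If $\Psi(y)\le q$, each logarithm is at most 1. Since $u\le2\log(1+u)$ for
$0\le u\le e-1$, we then have $\Phi(y)\le2q$, and $\Phi(y/2)\le q$ by convexity.
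Hence $\frac12\|y\|_\Phi\le\tau\le\|y\|_\Phi$. As $(e-1)/(4e^3)>1/50$, we can
take $N(y)=e^{-1}\|\sum_{i,j}\eta_{ij}\ip{x_i}y\|_q$.
\eproof

\begin{theorem}\label{thm-dom}
Let $1\le q<\infty$. There are bounded symmetric random vectors $V$ and $W$ in
$F$ such that $\|W\|\le1$, $V$ has density at most
$\big((c\,w_q(F))^n|B_F|\big)^{-1}$, and for all $x\in F^*$ and $a\in\bR$
\begin{align}
\|\ip xV\|_2&\le\|\ip xW\|_q&&\mbox{if }q<2,\label{eq-dom1}\\
\bE|a+\ip xV|^q&\le\bE|a+\ip xW|^q&&\mbox{if }q\ge2.\label{eq-dom2}
\end{align}
\end{theorem}

\bproof
Suppose first that $q<2$ and let $U$ be as in Lemma \ref{lem-ext} for
$\cN=\cN_q(F)$. Pietsch's theorem gives a random vector $W$ in $B_F$, which we
may take symmetric, with $\|\ip xU\|_q\le\|\ip xW\|_q$ for all $x$. By (B) we
can put $V=U/(2C_0)$.

Now let $q\ge2$ and $v=(w_q(F)/100)^n|B_F|$. By John's theorem there is a
Euclidean norm with $|y|\le\|y\|\le\sqrt n\,|y|$; in particular
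$w_q(F)\le\sqrt n$. Let $\cK$ be the set of pairs $(\alpha,\beta)$ of
probability measures such that $\alpha$ is supported by $\sqrt nB_F$ and has
density at most $1/v$, and $\beta$ is supported by $B_F$. This set is non-empty,
convex and $w^*$-compact. We claim that for each $\Phi$ as in Lemma
\ref{lem-orlicz} there is a pair in $\cK$ with
\begin{equation}\label{eq-pair}
\int\Phi\,d\alpha\le\int\Phi\,d\beta .
\end{equation}

We may assume that $\Phi\ne0$ and, after multiplying $\Phi$ by a constant, that
its maximum on $B_F$ equals $q$. Let $\beta$ be the point mass at a point where
this maximum is attained. Since $\|\cdot\|_\Phi\le\|\cdot\|$, the seminorm $N$
of Lemma \ref{lem-orlicz} belongs to $\cN_q(F)$, and so does
$N_1=(\frac12N^q+\frac12|\cdot|^q)^{1/q}$. The set $\frac1{100}B_{N_1}$ thus has
volume at least $v$. On this set $N(y)\le\frac1{50}$ and $|y|\le1$, so that
$\Phi(y)\le q$ and $\|y\|\le\sqrt n$. Taking $\alpha$ to be the uniform
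distribution on it proves the claim.

For finitely many $x_1,\dots,x_l\in F^*$ consider the compact convex set
\[
\Big\{\Big(\int\varphi(\ip{x_i}y)\,d(\alpha-\beta)(y)\Big)_{i=1}^l\ \Big|\
(\alpha,\beta)\in\cK\Big\}\subseteq\bR^l .
\]
It meets $(-\infty,0]^l$, for otherwise a separating functional would provide
coefficients $c_i\ge0$ contradicting (\ref{eq-pair}). By compactness of $\cK$
there is therefore a single pair with
$\int\varphi(\ip xy)\,d(\alpha-\beta)(y)\le0$ for all $x\in F^*$. Let $V$ and
$W$ be vectors with laws $\alpha$ and $\beta$, multiplied by independent signs.
Then (\ref{eq-dom2}) holds for $a=1$, and hence for all $a$ by homogeneity and
continuity.
\eproof

\section{Volume Ratios of Unconditional Sums}
\label{sec-2}

From now on we fix $1<p\le\infty$, $q=p'$, the $m$-dimensional space $E$ and the
dimensions $n_1,\dots,n_m$. We put $n=\sum n_k$, $\theta_k=n_k/n$ and
$d_k=\min(n_k,\lfloor q\rfloor)$. In view of (\ref{eq-polar}) we work with the
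duals: $F_k$ denotes an $n_k$-dimensional space, and
\[
G=\big(\sum_{k=1}^mF_k\big)_{E^*},\qquad w=\prod_{k=1}^mw_q(F_k)^{\theta_k}.
\]
For a 1-unconditional norm $M$ on $\bR^m$ let
\[
g(M)=\max\Big\{\prod_{k=1}^mt_k^{\theta_k}\ \Big|\ t_k>0,\ M(t)\le1\Big\},
\]
and write $g(E^*)$ when $M$ is the norm of $E^*$. The first lemma is a weighted
form of Lozanovskii's argument \cite{Lo}, which is also used in \cite{GJN}.

\begin{lemma}\label{lem-loz}
Let $M$ be a 1-unconditional norm on $\bR^m$.
\begin{itemize}
\item[(i)] Let $\rho_k$ be a minimum of finitely many norms on $F_k$, let
$B_k=\{\rho_k\le1\}$ and $B=\{y\mid M(\rho_1(y_1),\dots,\rho_m(y_m))\le1\}$.
Then
\[
g(M)\prod|B_k|^{1/n}\le|B|^{1/n}\le e\,g(M)\prod|B_k|^{1/n}.
\]
\item[(ii)] If $M\le\|\cdot\|_{E^*}$ and $M$ is $q$-convex with constant $K$,
then $w_q(G)\le eK\,w\,g(M)/g(E^*)$.
\end{itemize}
\end{lemma}

\bproof
Let $M$ be $s$-convex with constant $K$, $1\le s<\infty$, and let $D$ be the
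convex hull of $\{(|t_k|^s)\mid M(t)\le1\}$. The function
$\prod u_k^{\theta_k}$ attains its maximum on $D$ at a point $(a_k^s)$ with
$a_k>0$. By $s$-convexity $M(a)\le K$, and differentiation at the maximum gives
$\sum\theta_ku_k/a_k^s\le1$ for $u\in D$. With the arithmetic-geometric mean
inequality we obtain
\begin{equation}\label{eq-M0}
M_0(t):=\Big(\sum\theta_k|t_k/a_k|^s\Big)^{1/s}\le M(t),\qquad
g(M_0)=\prod a_k^{\theta_k}\le Kg(M).
\end{equation}

(i) The set $B$ contains $\prod t_kB_k$ whenever $M(t)\le1$, which gives the left
inequality. Using (\ref{eq-M0}) with $s=K=1$ we get
\[
|B|\le\int\exp\Big(n-\sum\frac{n_k\rho_k(y_k)}{a_k}\Big)dy
=e^n\prod n_k!\Big(\frac{a_k}{n_k}\Big)^{n_k}|B_k|\le(e\,g(M))^n\prod|B_k| .
\]

(ii) Take $s=q$ in (\ref{eq-M0}) and let $N_k$ attain $w_q(F_k)$. The norm
$M_0(N_1(y_1),\dots,N_m(y_m))$ belongs to $\cN_q(G)$. Now apply (i) to its unit
ball and to $B_G$.
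\eproof

Let $\zeta_k=\frac1{d_k}\sum_{i=1}^{d_k}\e_{ki}$, $1\le k\le m$. We record some
elementary facts about even moments.

\begin{lemma}\label{lem-even}
Let $s\ge2$ be an even integer, and let each of $(f_i)$ and $(h_i)$ be a finite
sequence of independent bounded symmetric variables.
\begin{itemize}
\item[(i)] $e^{-1}\sqrt{\min(s,d_k)/d_k}\le\|\zeta_k\|_s
\le\sqrt{\min(s,d_k)/d_k}$.
\item[(ii)] If $\|f_i\|_l\le\|h_i\|_l$ for all $i$ and all even $l\le s$, then
$\|\sum f_i\|_s\le\|\sum h_i\|_s$.
\item[(iii)] If $q\ge2$, $\sum f_i$ is a Rademacher sum and
$\|f_i\|_l\le\|h_i\|_l$ for all $i$ and all even $l$, then
$\|\sum f_i\|_q\le\sqrt3\,\|\sum h_i\|_q$.
\end{itemize}
\end{lemma}

\bproof
The upper bound in (i) follows from (A) and $|\zeta_k|\le1$. For the lower bound
it suffices to consider $s=2l\le2d_k$, and then
$\bE(d_k\zeta_k)^{s}\ge\binom{d_k}l(2l)!\,2^{-l}\ge(d_ks/e^2)^{l}$. To get (ii),
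expand the $s$-th powers; all terms containing an odd power have mean zero. For
(iii), apply (A) and (ii) with the largest even $s\le q$, for which
$(q-1)/(s-1)\le3$.
\eproof

Let $\cM$ be the set of 1-unconditional norms in $\cN_q(E^*)$. Each $M\in\cM$ is
given by a measure $\nu$ on $\bR^m$, and by unconditionality
\begin{equation}\label{eq-nu}
M(t)^q=\int\Big|\sum a_kt_k\Big|^qd\nu(a)
=\int\bE\Big|\sum\e_ka_kt_k\Big|^qd\nu(a).
\end{equation}
We put $\widetilde M(t)=(\bE M(t_1\zeta_1,\dots,t_m\zeta_m)^q)^{1/q}$ and define
\[
\Lambda=\inf_{M\in\cM}\frac{g(M)}{g(E^*)},\qquad
\widetilde\Lambda=\inf_{M\in\cM}\frac{g(\widetilde M)}{g(E^*)} .
\]
Since $|\zeta_k|\le1$ and $\bE|\zeta_k|\ge(2q)^{-1/2}$ by (A), Jensen's
inequality gives $(2q)^{-1/2}M\le\widetilde M\le M$. If $q<2$ then all $d_k=1$
and $\widetilde M=M$. Thus
\begin{equation}\label{eq-LL}
1\le\Lambda\le\widetilde\Lambda\le\sqrt{2q}\,\Lambda,\qquad\mbox{and}\qquad
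\widetilde\Lambda=\Lambda\quad\mbox{if }q<2 .
\end{equation}
The next two lemmas show that these numbers control $w_q(G)/w$.

\begin{lemma}\label{lem-lower}
$w_q(G)\ge c\,\Lambda\,w$.
\end{lemma}

\bproof
Choose $V_k$ and $W_k$ for $F_k$ by Theorem \ref{thm-dom}, all independent. For
all $x_k\in F_k^*$ we have
\begin{equation}\label{eq-tensor}
\Big\|\sum\ip{x_k}{V_k}\Big\|_q\le\sqrt2\,\Big\|\sum\ip{x_k}{W_k}\Big\|_q .
\end{equation}
For $q\ge2$ this holds even with constant 1: replace the $V_k$ by the $W_k$ one
at a time, using (\ref{eq-dom2}) conditionally on the other terms. For $q<2$,
orthogonality, (\ref{eq-dom1}) and Minkowski's inequality bound the left hand
side by
\[
\Big(\sum\|\ip{x_k}{W_k}\|_q^2\Big)^{1/2}
\le\Big\|\Big(\sum\ip{x_k}{W_k}^2\Big)^{1/2}\Big\|_q,
\]
and (\ref{eq-tensor}) follows from symmetry and (A).

Let $N$ attain $w_q(G)$ and put $M(t)=(\bE N(t_1W_1,\dots,t_mW_m)^q)^{1/q}$. The
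$W_k$ are independent, symmetric, bounded in norm by 1 and not almost surely
zero, so $M\in\cM$. Let $t$ attain $g(M)$. Integrating the $q$-th power of
(\ref{eq-tensor}), with $t_kx_k$ in place of $x_k$, against the measure
representing $N$ gives $\bE N(t_1V_1,\dots,t_mV_m)\le\sqrt2$. The vector
$(t_kV_k)$ has density at most $1/v$, where
$v=\prod(c\,t_kw_q(F_k))^{n_k}|B_{F_k}|$. By (\ref{eq-markov}) and Lemma
\ref{lem-loz}(i),
\[
|B_N|^{1/n}\ge c\,w\,g(M)\prod|B_{F_k}|^{1/n}
\ge\frac ce\,w\,\Lambda\,|B_G|^{1/n}.
\]
\eproof

\begin{lemma}\label{lem-upper}
$w_q(G)\le C\,\widetilde\Lambda\,w$.
\end{lemma}

\bproof
Let $M\in\cM$ be given by (\ref{eq-nu}). If $q<2$, then by (A) $M$ is
$\sqrt2$-equivalent to the norm $(\int(\sum a_k^2t_k^2)^{q/2}d\nu(a))^{1/q}$,
which is $q$-convex with constant 1. In this case the result follows from Lemma
\ref{lem-loz}(ii).

Let $q\ge2$. Choose $\xi_k$ and $\rho_k$ for $F_k$ by Theorem \ref{thm-dens},
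with the $\xi_k$ independent, and define an $L_q$-seminorm on $G$ by
\[
N(y)^q=\int\bE\Big|\sum a_k\ip{\xi_k}{y_k}\Big|^qd\nu(a).
\]
Applying (D) to one term at a time, and then Theorem \ref{thm-dens}(i), we get
\[
N(y)\le M\big(\|\ip{\xi_1}{y_1}\|_q,\dots,\|\ip{\xi_m}{y_m}\|_q\big)\le\|y\|_G,
\]
so $N\in\cN_q(G)$. By Theorem \ref{thm-dens}(ii) and Lemma \ref{lem-even}(i) we
have $\|\rho_k(y_k)\zeta_k\|_s\le\|\ip{\xi_k}{y_k}\|_s$ for every even $s$.
Hence Lemma \ref{lem-even}(iii), applied for each $a$, gives
\[
\widetilde M(\rho_1(y_1),\dots,\rho_m(y_m))\le\sqrt3\,N(y).
\]
It now follows from Lemma \ref{lem-loz}(i) and Theorem \ref{thm-dens}(iii) that
\[
|B_N|^{1/n}\le C\,g(\widetilde M)\,w\prod|B_{F_k}|^{1/n}
\le C\,w\,\frac{g(\widetilde M)}{g(E^*)}\,|B_G|^{1/n},
\]
and we take the infimum over $M$.
\eproof

It remains to see that both estimates are attained.

\begin{lemma}\label{lem-models}
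\begin{itemize}
\item[(i)] If $F_k=\ell_\infty^{n_k}$ for all $k$, then $w_q(F_k)\le e$ and
$w_q(G)\approx\Lambda$.
\item[(ii)] If $F_k=(R_p^{n_k})^*$ for all $k$, then $w_q(F_k)\le4e$ and
$w_q(G)\approx\widetilde\Lambda$.
\end{itemize}
\end{lemma}

\bproof
For $l\le2q$ and $y\in\bR^l$ we have
$2^{-l/q}\sum|y_i|\le\|\sum\e_iy_i\|_q\le\sum|y_i|$, so $w_q(\ell_1^l)\le4$. In
case (ii) $F_k$ is an $\ell_\infty$-sum of such spaces, and in case (i) it is an
$\ell_\infty$-sum of lines. As $\ell_\infty$ is $q$-convex with constant 1, the
bounds for $w_q(F_k)$ follow from Lemma \ref{lem-loz}(ii) applied to these sums.
By Lemmas \ref{lem-lower} and \ref{lem-upper} we are left with the upper
estimate in (i) and the lower estimate in (ii).

(i) Let $M\in\cM$. Let $\xi_k$ be independent and uniformly distributed on the
unit vector basis of $\ell_1^{n_k}$, and put
$N(y)^q=\bE M(\ip{\xi_1}{y_1},\dots,\ip{\xi_m}{y_m})^q$. Then $N\in\cN_q(G)$, and
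by Jensen's inequality $N(y)\ge M(\rho_1(y_1),\dots,\rho_m(y_m))$, where
$\rho_k(y_k)=\frac1{n_k}\sum_i|y_{ki}|$. Since
$|\{\rho_k\le1\}|=(2n_k)^{n_k}/n_k!\le e^{n_k}|B_{F_k}|$, Lemma \ref{lem-loz}(i)
gives $w_q(G)\le e^2g(M)/g(E^*)$.

(ii) By (\ref{eq-LL}) and Lemma \ref{lem-lower} we may assume that $q\ge2$. The
coordinates of $F_k$ are divided into groups $A$ with $d_k\le\#A<2d_k$, and the
norm is $\max_A\sum_{i\in A}|y_i|$. We use three random vectors in $F_k$:
\begin{itemize}
\item $V_k$ is uniformly distributed on the cube $[-1/d_k,1/d_k]^{n_k}$;
\item $V_k'$ is uniformly distributed on the vertices of this cube;
\item $W_k$ has in each group $A$ one non-zero coordinate, equal to $\e_A$, at a
uniformly distributed position $i(A)\in A$.
\end{itemize}
All choices are independent of each other and of the $\zeta_k$. Note that
$\|W_k\|=1$ and that the cube has volume at least $e^{-n_k}|B_{F_k}|$, because
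$|B_{F_k}|=\prod_A2^{\#A}/(\#A)!\le(2e/d_k)^{n_k}$.

Let $x\in F_k^*$ and let $l\le s$ be even. By (A) and the Cauchy--Schwarz
inequality,
\[
\Big\|\frac1{d_k}\sum_{i\in A}\e_ix_i\Big\|_l
\le\frac{\sqrt{\min(l,\#A)}}{d_k}\Big(\sum_{i\in A}x_i^2\Big)^{1/2}
\le2\sqrt{\frac{\min(s,d_k)}{d_k}}\ \|\e_Ax_{i(A)}\|_l .
\]
Summing over the groups by Lemma \ref{lem-even}(ii) and using Lemma
\ref{lem-even}(i), we obtain
$\|\ip x{V_k'}\|_s\le2e\,\|\zeta_k\ip x{W_k}\|_s$ for every even $s$. The
contraction principle and Lemma \ref{lem-even}(iii) now give, for all
$x_k\in F_k^*$,
\begin{equation}\label{eq-cube}
\Big\|\sum\ip{x_k}{V_k}\Big\|_q\le\Big\|\sum\ip{x_k}{V_k'}\Big\|_q
\le2\sqrt3\,e\,\Big\|\sum\zeta_k\ip{x_k}{W_k}\Big\|_q .
\end{equation}

Let $N$ attain $w_q(G)$ and put $M(t)=(\bE N(t_1W_1,\dots,t_mW_m)^q)^{1/q}$. As
before $M\in\cM$, and (\ref{eq-cube}) implies
$\bE N(t_1V_1,\dots,t_mV_m)\le C\widetilde M(t)$. Choosing $t$ to attain
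$g(\widetilde M)$, we get from (\ref{eq-markov}) and Lemma \ref{lem-loz}(i)
\[
|B_N|^{1/n}\ge c\,g(\widetilde M)\prod|B_{F_k}|^{1/n}
\ge\frac ce\,\widetilde\Lambda\,|B_G|^{1/n}.
\]
\eproof

Putting the pieces together we arrive at the main result.

\begin{theorem}\label{thm-main}
There are universal constants $c,C>0$ with the following property. Let
$1<p\le\infty$, let $E$ be an $m$-dimensional Banach space with a normalized
1-unconditional basis, and let $X_k$ be $n_k$-dimensional Banach spaces,
$1\le k\le m$. Put $n=\sum n_k$, $X=(\sum X_k)_E$ and
$\Pi=\prod\vr(X_k,\ell_p)^{n_k/n}$. Then
\[
c\,\vr\Big(\big(\sum_{k=1}^m\ell_1^{n_k}\big)_E,\ell_p\Big)\,\Pi
\le\vr(X,\ell_p)\le
C\,\vr\Big(\big(\sum_{k=1}^mR_p^{n_k}\big)_E,\ell_p\Big)\,\Pi .
\]
For every $p$, $E$ and $n_1,\dots,n_m$, the left inequality is an equivalence
when $X_k=\ell_1^{n_k}$ for all $k$, and the right one is an equivalence when
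$X_k=R_p^{n_k}$ for all $k$.
\end{theorem}

\bproof
Apply Lemmas \ref{lem-lower} and \ref{lem-upper} to $F_k=X_k^*$. By
(\ref{eq-polar}) they give
$c\,\Lambda\,\Pi\le\vr(X,\ell_p)\le C\,\widetilde\Lambda\,\Pi$. Lemma
\ref{lem-models} shows that
\begin{equation}\label{eq-ident}
\vr\Big(\big(\sum\ell_1^{n_k}\big)_E,\ell_p\Big)\approx\Lambda,\qquad
\vr\Big(\big(\sum R_p^{n_k}\big)_E,\ell_p\Big)\approx\widetilde\Lambda,
\end{equation}
and that $\Pi\approx1$ for both of these families of summands.
\eproof

\begin{corollary}\label{cor-main}
With the notation of Theorem \ref{thm-main}, put
$\sigma=\vr((\sum\ell_1^{n_k})_E,\ell_p)$.
\begin{itemize}
\item[(i)] $c\,\Pi\le\vr(X,\ell_p)\le C\,K_p(E)\,\Pi$.
\item[(ii)] $c\,\sigma\,\Pi\le\vr(X,\ell_p)\le C\sqrt{p'}\,\sigma\,\Pi$. In
particular $\vr(X,\ell_p)\approx\sigma\,\Pi$ for $2\le p\le\infty$.
\item[(iii)] If $n_1=\dots=n_m$, then $\sigma\approx\vr(E,\ell_p)$.
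\item[(iv)] The factor $\sqrt{p'}$ in (ii) is of optimal order: if
$d=\lfloor p'\rfloor$, $E=\ell_2^d$ and $X_k=\ell_\infty^d$ for all $k$, then
$\sigma\approx\Pi\approx1$ and $\vr(X,\ell_p)\approx\sqrt{p'}$.
\end{itemize}
\end{corollary}

\bproof
The left inequality in (i) holds because $\sigma\ge1$. The right one is Lemma
\ref{lem-loz}(ii) with $M=\|\cdot\|_{E^*}$, since $K^q(E^*)=K_p(E)$ by
\cite[Proposition 1.d.4]{LT}. Statement (ii) follows from (\ref{eq-LL}) and
(\ref{eq-ident}). The number $\Lambda$ depends on the dimensions only through
the $\theta_k$. In (iii) it is therefore the same as for $n_1=\dots=n_m=1$, in
which case the direct sum is $E$ itself.

In (iv) we have $X_k=R_p^d$, so $\Pi\approx1$ and
$\vr(X,\ell_p)\approx\widetilde\Lambda$, while $\sigma\approx1$ by (iii). In
view of (ii) it suffices to prove that $\widetilde\Lambda\ge c\sqrt d$ when
$q\ge2$. Let $M\in\cM$ be given by (\ref{eq-nu}) and let
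$\gamma=(\gamma_1,\dots,\gamma_d)$ be a standard Gaussian vector. Then
\[
\|\gamma_1\|_q\Big(\int|a|^qd\nu(a)\Big)^{1/q}=\|M(\gamma)\|_q
\le\big\|\,|\gamma|\,\big\|_q\le C\sqrt{d+q}.
\]
Since $\|\gamma_1\|_q\approx\sqrt q$ and $d\approx q$, it follows from (A) that
\[
\widetilde M(1,\dots,1)\le\sqrt{q/d}\,\Big(\int|a|^qd\nu(a)\Big)^{1/q}\le C .
\]
Hence $g(\widetilde M)\ge c$, whereas $g(\ell_2^d)=d^{-1/2}$.
\eproof

\end{document}
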